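\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{A process-independent NLO prediction for the ratio of
$\boldsymbol{t\bar{t}b\bar{b}}$ and $\boldsymbol{t\bar{t}jj}$ cross sections
at small jet separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The ratio $\sigma(t\bar{t}b\bar{b})/\sigma(t\bar{t}jj)$ is known at
next-to-leading order (NLO) in QCD with a scale uncertainty of about $30\%$,
no better than the two cross sections. We show that the missing cancellation
does occur for pairs of nearby jets weighted by the product of their
transverse momenta. For small-radius jets in the collinear limit, we derive
the NLO ratio in closed form and express it through a single quantity that is
measured without $b$-tagging. The $t\bar{t}$ matrix elements, their scales,
the parton densities and the quark and gluon fractions all drop out. The
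remaining scale uncertainty is $5\%-10\%$. If the gluon fraction is supplied
instead, it is $2\%-5\%$ plus the error on that fraction. The result holds at
leading power in the jet separation and does not replace the prediction for
the inclusive ratio.}

\begin{document}
\maketitle

\section{Introduction}

The channel $pp\to t\bar{t}H$ with $H\to b\bar{b}$ tests the top and bottom
Yukawa couplings together. Its precision is limited by the QCD production of
$t\bar{t}b\bar{b}$. It is natural to normalise this background to the much
larger $t\bar{t}jj$ sample, since many experimental errors then cancel.

Both processes are known at NLO
\cite{Bredenstein,Bevilacqua09,Bevilacqua10}. Bevilacqua and Worek \cite{BW}
evaluated them in a common setup. For jets with $p_T>40$ GeV they obtained the
ratio $0.0109^{+39\%}_{-24\%}$ at 8 TeV and $0.0126^{+53\%}_{-23\%}$ at
13 TeV. After symmetrisation their scale uncertainties lie between $22\%$ and
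$38\%$, depending on the energy and on the prescription. They traced the lack
of cancellation to the jet kinematics. Bottom quarks come mostly from one
gluon splitting, while light jets are often emitted independently and far
apart.

Later calculations have added off-shell top quarks
\cite{Denner,Bevilacqua21} and a further jet at NLO \cite{Buccioni}, but the
normalisation of $t\bar{t}b\bar{b}$ is still uncertain by $20\%-30\%$. Errors
of about $5\%$ have been reached for ratios of consecutive light-jet
multiplicities \cite{Bevilacqua22}. We know of no comparable result for the
bottom fraction.

The explanation given in Ref.~\cite{BW} suggests comparing the two processes
only where both jets come from one parton. This is not enough by itself. The
parent may be a quark or a gluon, and its momentum changes at NLO. We deal
with the second point by a momentum weight, and with the first by an explicit
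elimination.

The weight turns the cross sections into energy correlators \cite{Basham}, and
we rely on the literature on their collinear limit. The leading logarithms go
back to Ref.~\cite{Konishi}. Factorisation was established in Ref.~\cite{DMZ}
and extended to hadron colliders in Refs.~\cite{LMM,LMW}. Correlators of a
subset of particles are described by track functions \cite{Chang}, whose
two-loop evolution \cite{Li} was applied to this limit in Ref.~\cite{Jaarsma}.
The closest work is that of Barata, Brewer, Lee and Silva \cite{Barata}. They
introduced the correlator of heavy-hadron pairs and combined the leading-order
massive splitting with next-to-leading logarithmic evolution. Their prediction
requires the hard function of the process under study.

This paper has two aims. The first is to obtain the NLO correlator of two
$b$-\emph{jets}, including its dependence on the jet radius. The second is to
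remove the hard process from the ratio altogether, which is achieved in
Eq.~(\ref{main}). To our knowledge both results are new. All numbers below
follow from closed formulae, and no Monte Carlo integration is involved.

Section~\ref{sec:lo} defines the observable and treats it at leading order.
Section~\ref{sec:nlo} derives the NLO cross sections, and
Section~\ref{sec:ratio} gives the ratio and its uncertainty.
Section~\ref{sec:checks} compares the ingredients with independent
calculations. We conclude in Section~\ref{sec:conclusions}.

\section{Leading Order Results in the Collinear Limit}
\label{sec:lo}

As in Ref.~\cite{BW}, top quarks are stable, the other $n_f=5$ flavours are
massless, and $j$ includes bottom jets. Initial-state bottom quarks are
neglected in $t\bar{t}b\bar{b}$ production.

We select $t\bar{t}$ events with a large jet of radius $R_0\sim1$ and
transverse momentum $Q$. Any infrared-safe cuts may be placed on its rapidity
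and on the top quarks. Its constituents are clustered into anti-$k_T$ jets
\cite{antikt} of radius $R$, with momentum fractions $z_i=p_{T,i}/Q$. No cut is
placed on $z_i$. We define
\begin{align}
S(\theta)&=\int d\sigma\sum_{i,j}z_iz_j\,\Theta(\theta-\Delta R_{ij})\,,
\nonumber\\
E_{jj}(\theta)&=\int d\sigma\sum_{i\neq j}z_iz_j\,
\delta\big(\ln\Delta R_{ij}^2-\ln\theta^2\big)=\frac{dS}{d\ln\theta^2}\,,
\end{align}
where the sum in $S$ includes $i=j$. The quantity $E_{bb}$ is $E_{jj}$ with
both jets required to be $b$-jets. At lowest order, $S$ is the $t\bar{t}j$
cross section, and $E_{jj}$ and $E_{bb}$ are the $t\bar{t}jj$ and
$t\bar{t}b\bar{b}$ distributions in $\ln\Delta R^2$ with weight $2z_1z_2$. We
study
\begin{equation}
\rho=\frac{E_{bb}}{E_{jj}}\,,\qquad \xi=\frac{E_{jj}}{S}\,.
\end{equation}
The first is the weighted cross section ratio. The second needs no flavour
information. We work at leading power for $R\ll\theta\ll R_0$, and write
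\begin{equation}
a=\frac{\alpha_s(\mu)}{4\pi}\,,\qquad L=\ln\frac{Q^2\theta^2}{\mu^2}\,,\qquad
\ell=\ln\frac{\theta^2}{R^2}\,.
\end{equation}
The constants are $C_F=4/3$, $C_A=3$, $T_F=1/2$ and $\beta_0=23/3$.

For $\theta\ll R_0$ the cross sections factorise \cite{DMZ,LMM,LMW}:
\begin{equation}
\label{fact}
\big(S,\;E_{jj},\;E_{bb}\big)=\sum_i\int_0^1dv\,h_i(v,\mu)\,
\big(J_i,\;D_i^{jj},\;D_i^{bb}\big)(L+2\ln v)\,.
\end{equation}
Here $i$ is the parent of the pair and $p=vQ$ is its transverse momentum. The
function $h_i$ contains the parton densities, the $t\bar{t}$ matrix elements,
the cuts, the formation of the large jet and a factor $v^2$. It is the same for
all three observables. We need only two of its properties:
\begin{enumerate}
\item At lowest order it is proportional to $\delta(1-v)$.
\item The component $h_b$ is of relative order $\alpha_s$.
\end{enumerate}
The kernels $J_i$ and $D_i$ are universal and are defined in the
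$\overline{\rm MS}$ scheme. When computing them we set $v=1$.

To treat tagged and untagged jets together, let $t_i$ be the mean fraction of
the momentum of parton $i$ that the measurement counts. With $\bar{x}=1-x$ and
$w=x\bar{x}$, a splitting has probability
$2a\,P(x,\epsilon)\,dx\,(\mu^2/k_T^2)^\epsilon\,dk_T^2/k_T^2$, where
$k_T=w\,p\,\Delta R$ and
\begin{equation}
P_{q\to qg}=C_F\Big[\frac{1+x^2}{\bar{x}}-\epsilon\bar{x}\Big],\quad
P_{g\to gg}=C_A\Big[\frac{x}{\bar{x}}+\frac{\bar{x}}{x}+w\Big],\quad
P_{g\to q\bar{q}}=T_F\Big[1-\frac{2w}{1-\epsilon}\Big].
\end{equation}
The $k_T$ integral over $\Delta R>\theta$ equals $1/\epsilon-L-2\ln w$. The
integral over all angles is scaleless, so the region $\Delta R<\theta$ gives
the opposite value. After subtraction of the pole, the pair contribution to the
one-loop cumulant is $aG_i$, with
\begin{equation}
G_i=4\sum_{i\to jk}t_jt_k\int_0^1dx\,w\,
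\big[(L+2\ln w)P-\partial_\epsilon P\big]_{\epsilon=0}\,.
\end{equation}
The integrals give
\begin{align}
G_q&=C_F\Big(3L-\frac{37}{3}\Big)t_qt_g\,,\nonumber\\
G_g&=C_A\Big(\frac{14}{5}L-\frac{898}{75}\Big)t_g^2
+T_F\Big(\frac{2}{5}L-\frac{28}{25}\Big)\sum_qt_qt_{\bar{q}}\,,
\label{G}
\end{align}
in agreement with Refs.~\cite{DMZ,Jaarsma}. We write
$K_i^{(0)}=\partial_LG_i$.

If all jets are counted, momentum conservation gives $t_i=1$. Then
\begin{equation}
\label{J}
J_q=1+a(4L+j_q)\,,\quad J_g=1+a\Big(\frac{47}{5}L+j_g\Big)\,,\quad
j_q=-\frac{148}{9}\,,\quad j_g=-\frac{968}{25}\,.
\end{equation}
For $b$-jets, at lowest order, $t_b=t_{\bar{b}}=1$ and all other $t_i$ vanish.
Hence $D_g^{bb}=a/5$ and $D_q^{bb}=0$. If $f$ is the fraction of gluon parents,
\begin{equation}
\label{LO}
\rho_{\rm LO}=\frac{f}{20+27f}\,,\qquad
\xi_{\rm LO}=a\Big(4+\frac{27}{5}f\Big)\,,
\end{equation}
and therefore $\rho_{\rm LO}=(1-4a/\xi_{\rm LO})/27$. The hard process is absent
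from this last relation. We now show that such a relation survives at NLO and
compute its coefficients.

\section{Next-to-leading Order Differential Cross Sections}
\label{sec:nlo}

At $\theta\neq0$ only the logarithmic part of the two-loop cumulant is needed,
and the renormalisation group fixes it. The method is that of
Ref.~\cite{Jaarsma}, and we repeat the short derivation.

Let $\gamma_{ji}(N)=-\int_0^1dy\,y^{N-1}P_{ji}(y)$ be the moments of the
timelike DGLAP kernels, and let a dot denote $\partial/\partial N$. For general
$t_i$ the cumulant is $J_i=t_i^{(2)}+aG_i+{\cal O}(a^2)$. The second moment
$t_i^{(2)}$ of the counted fraction comes from the terms in which both weights
sit on one parton, and it does not depend on $\theta$. The evolution equations
are \cite{DMZ,Li}
\begin{align}
\frac{dJ_i}{d\ln\mu^2}&=\sum_j\int_0^1dy\,y^2J_j(L+2\ln y)P_{ji}(y)
=-\sum_j\big[\gamma_{ji}(3)+2\dot{\gamma}_{ji}(3)\,\partial_L+\dots\big]J_j\,,
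\nonumber\\
\frac{dt_i^{(2)}}{d\ln\mu^2}&=-\sum_j\gamma_{ji}(3)\,t_j^{(2)}
+aK_i^{(0)}+a^2K_i^{(1)}\,,\qquad
\frac{dt_i}{d\ln\mu^2}=-\sum_j\gamma_{ji}(2)\,t_j\,,
\end{align}
where $K_i^{(1)}$ is a known quadratic form in the $t_j$.

Subtract the second equation from the first. On $J_i-t_i^{(2)}$ the total
derivative acts as $-\partial_L-\beta_0a^2\partial_a+a{\cal T}$, where
${\cal T}=-\sum_{i,j}\gamma^{(0)}_{ji}(2)\,t_j\,\partial/\partial t_i$. Solving
for $D_i=\partial_LJ_i$ gives
\begin{equation}
\label{master}
D_i=aK_i^{(0)}+a^2\Big[K_i^{(1)}+({\cal T}-\beta_0)G_i
+\sum_j\big(\gamma_{ji}G_j+2\dot{\gamma}_{ji}K_j^{(0)}\big)\Big].
\end{equation}
Here and below, $\gamma_{ji}$ without an argument is the one-loop coefficient
at $N=3$:
\begin{align}
\gamma_{qq}&=\tfrac{25}{6}C_F\,,&
\dot{\gamma}_{qq}&=\big(4\zeta_2-\tfrac{385}{72}\big)C_F\,,&
\gamma_{gq}&=-\tfrac{7}{6}C_F\,,&
\dot{\gamma}_{gq}&=\tfrac{49}{72}C_F\,,\nonumber\\
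\gamma_{gg}&=\tfrac{14}{5}C_A+\tfrac{2}{3}n_f\,,&
\dot{\gamma}_{gg}&=\big(4\zeta_2-\tfrac{4319}{900}\big)C_A\,,&
\gamma_{qg}&=-\tfrac{7}{15}n_f\,,&
\dot{\gamma}_{qg}&=\tfrac{119}{900}n_f\,.
\end{align}
The $qg$ entries are summed over quarks and antiquarks.

We begin with $t\bar{t}jj$. For $t_i=1$ the operator ${\cal T}$ gives zero, and
$K_i^{(1)}=\sum_j\gamma_{ji}^{(1)}(3)$. The two-loop moments \cite{DMZ,Li}
yield
\begin{equation}
K_q^{(1)}=\frac{32}{9}\zeta_3-\frac{2000}{27}\zeta_2+\frac{1277281}{12150}\,,
\qquad
K_g^{(1)}=-72\zeta_3-\frac{104}{5}\zeta_2+\frac{163643}{2700}\,.
\end{equation}
Equation~(\ref{master}) then gives
\begin{align}
D_q^{jj}&=4a+a^2\Big(d_q-\frac{346}{15}L\Big),&
d_q&=\frac{32}{9}\zeta_3-\frac{848}{27}\zeta_2+\frac{1945159}{12150}=112.706\,,
\nonumber\\
D_g^{jj}&=\frac{47}{5}a+a^2\Big(d_g+\frac{2167}{75}L\Big),&
d_g&=-72\zeta_3+\frac{1024}{5}\zeta_2-\frac{1457329}{4500}=-73.516\,.
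\label{Djj}
\end{align}

We turn to $t\bar{t}b\bar{b}$. For a gluon or light-quark parent, at most one
$b\bar{b}$ pair is present at this order. A jet containing both quarks cannot
belong to a tagged pair, so the flavour assigned to it is irrelevant. The
coefficients of $t_bt_{\bar{b}}$ in $K_i^{(1)}$ are \cite{Li}
\begin{align}
K_g^{(1)}\big|_{b\bar{b}}&=T_F\Big[\Big(\frac{12413}{1350}
-\frac{52}{45}\pi^2\Big)C_A+\frac{1528}{225}C_F-\frac{16}{25}n_fT_F\Big],
\nonumber\\
K_q^{(1)}\big|_{b\bar{b}}&=-\frac{17}{100}C_FT_F\,.
\end{align}
In the $a^2$ term of Eq.~(\ref{master}) we may use the lowest-order $t_i$. Then
$G_g=\frac{2}{5}T_F(L-\frac{14}{5})$ and ${\cal T}G_g=-\frac{16}{3}C_FG_g$. The
functions $G_q$ and $G_b$ vanish, as does ${\cal T}G_q$ for a light quark.

In the term $aK_i^{(0)}$ we need $t_i$ at one loop. Since $t_g={\cal O}(a)$ and
$t_q={\cal O}(a^2)$, only the product $t_bt_{\bar{b}}$ contributes. A bottom
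quark of transverse momentum $p_b$ loses the fraction $\bar{x}$ of it when it
emits a gluon at $\Delta R>R$. Thus
\begin{align}
t_b(p_b)&=1-2a\int_0^1dx\,\bar{x}\,P_{q\to qg}(x,\epsilon)
\Big[\frac{1}{\epsilon}-\ln\frac{p_b^2R^2}{\mu^2}-2\ln w\Big]-\text{pole}
\nonumber\\
&=1+aC_F\Big[\frac{8}{3}\ln\frac{p_b^2R^2}{\mu^2}-\frac{92}{9}\Big].
\end{align}
This is a moment of the semi-inclusive jet function of Ref.~\cite{KRV}.

Unlike a track function, $t_b$ depends on the momentum of the quark. The
product $t_b(xp)\,t_{\bar{b}}(\bar{x}p)$ must therefore be averaged over the
$g\to b\bar{b}$ splitting, with weight $w(1-2w)$. From
\begin{equation}
\label{avg}
\int_0^1dx\,w(1-2w)=\frac{1}{10}\,,\qquad
\int_0^1dx\,w(1-2w)\ln w=-\frac{13}{75}\,,
\end{equation}
we have $\langle\ln w\rangle=-26/15$, and so
\begin{equation}
\langle t_bt_{\bar{b}}\rangle=1+aC_F\Big[\frac{16}{3}(L-\ell)
-\frac{1336}{45}\Big].
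\end{equation}
Collecting the terms, the relative correction to $D_g^{bb}$ is $a$ times
\begin{equation}
\frac{5}{2T_F}K_g^{(1)}\big|_{b\bar{b}}
+\Big(\gamma_{gg}-\beta_0-\frac{16}{3}C_F\Big)\Big(L-\frac{14}{5}\Big)
+2\dot{\gamma}_{gg}+C_F\Big[\frac{16}{3}(L-\ell)-\frac{1336}{45}\Big].
\end{equation}
For a light quark, the coefficient of $a^2$ is
$K_q^{(1)}|_{b\bar{b}}+\gamma_{gq}G_g+\frac{4}{5}T_F\dot{\gamma}_{gq}$. The
results are
\begin{align}
D_g^{bb}&=\frac{a}{5}\Big[1+a\Big(c+\frac{61}{15}L-\frac{64}{9}\ell\Big)\Big],
\label{Dgbb}\\
D_q^{bb}&=a^2C_FT_F\Big(\frac{1513}{900}-\frac{7}{15}L\Big),
\label{Dqbb}
\end{align}
with
\begin{equation}
\label{c}
c=\Big(\frac{42703}{2700}-\frac{28}{3}\zeta_2\Big)C_A+\frac{20}{9}C_F
-\frac{136}{15}n_fT_F=-18.314\,.
\end{equation}

A bottom parent needs a further $b\bar{b}$ pair to give two $b$-jets, so
$D_b^{bb}={\cal O}(a^2)$. As $h_b$ is itself of relative order $\alpha_s$,
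replacing $D_b^{bb}$ by $D_q^{bb}$ is an NNLO change. Two parent species
therefore suffice.

\section{Next-to-leading Order Cross Section Ratio}
\label{sec:ratio}

\subsection{Elimination of the hard process}

At leading power and through NLO, the three cross sections satisfy
\begin{equation}
\label{main}
E_{bb}=\kappa\,(E_{jj}-\lambda S)\,,\qquad\text{that is}\qquad
\boxed{\;\rho=\kappa\Big(1-\frac{\lambda}{\xi}\Big)\;}
\end{equation}
with the universal coefficients
\begin{equation}
\label{kl}
\kappa=\frac{1}{27}\Big[1+a\Big(\kappa_1
-\frac{64}{9}\ln\frac{\theta^2}{R^2}\Big)\Big],\qquad
\lambda=4a\Big[1+a\Big(\lambda_1
-\beta_0\ln\frac{Q^2\theta^2}{\mu^2}\Big)\Big],
\end{equation}
\begin{align}
\kappa_1&=\frac{3400}{243}\zeta_3-\frac{52300}{729}\zeta_2
+\frac{1249997}{13122}=-5.93\,,\nonumber\\
\lambda_1&=\frac{8}{9}\zeta_3-\frac{212}{27}\zeta_2+\frac{23767}{486}=37.06\,.
\end{align}

To derive this, we require the relation to hold for each parent separately:
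\begin{equation}
\label{point}
D_i^{bb}=\kappa\,\big(D_i^{jj}-\lambda J_i\big)+{\cal O}(a^3)\,,\qquad i=q,g\,.
\end{equation}
For $i=q$, Eqs.~(\ref{J}), (\ref{Djj}) and (\ref{kl}) give
\begin{equation}
D_q^{jj}-\lambda J_q=a^2\Big(d_q-4\lambda_1-4j_q-\frac{42}{5}L\Big).
\end{equation}
This must equal $27D_q^{bb}=a^2(\frac{1513}{50}-\frac{42}{5}L)$. The logarithms
agree, and the constants fix $\lambda_1=\frac{1}{4}(d_q-\frac{1513}{50})-j_q$.
For $i=g$,
\begin{equation}
D_g^{jj}-\lambda J_g=\frac{27}{5}a\Big[1+a\Big(\frac{5}{27}
(d_g-4\lambda_1-4j_g)+\frac{61}{15}L\Big)\Big].
\end{equation}
The coefficient of $L$ is again the one in Eq.~(\ref{Dgbb}). Division gives
$\kappa$, with $\kappa_1=c-\frac{5}{27}(d_g-4\lambda_1-4j_g)$.

Now replace $L$ by $L+2\ln v$ in Eq.~(\ref{point}) and integrate against
$h_i(v)$. The coefficient $\kappa$ is unchanged, and $\lambda$ becomes
$\lambda-8\beta_0a^2\ln v$. By Eq.~(\ref{fact}),
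\begin{equation}
\label{rem}
E_{bb}-\kappa(E_{jj}-\lambda S)=8\beta_0a^2\kappa\sum_i\int_0^1dv\,h_i(v)\ln v
+{\cal O}(a^3S)\,.
\end{equation}
The integral vanishes at lowest order, where $h_i\propto\delta(1-v)$. The
right-hand side is thus ${\cal O}(a^3S)$, while $E_{bb}={\cal O}(aS)$. This
establishes Eq.~(\ref{main}).

The argument is linear in $h_q$ and $h_g$ and never uses their sizes. Any
correction to their normalisations cancels exactly, even if it is large and
differs between the $gg$ and $qg$ channels. The collider energy, $m_t$, the
parton densities and the hard scales do not appear in $\kappa$ or $\lambda$.
Both coefficients are independent of $\mu$ to the order shown.

\subsection{Scale uncertainty}

We take $\theta=2R$ and $Q\theta=100$ or $200$ GeV. Examples are $R=0.2$ and
$\theta=0.4$ with $Q=250$ or $500$ GeV. The central scale is
$\mu_0=Q\theta/4$, the $k_T$ of a symmetric splitting, and we vary it by a
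factor of two in each direction. The coupling runs at two loops from
$\alpha_s(M_Z)=0.118$. Table~\ref{tab:coeff} lists the coefficients.

\begin{table}[h!]
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\mu$ [GeV] & $\alpha_s$ & $\kappa$ & $\lambda$ ($Q\theta=100$ GeV)
& $\lambda$ ($Q\theta=200$ GeV)\\
\hline\hline
12.5 & 0.1691 & 0.02917 & 0.05758 & --\\
25 & 0.1468 & 0.03021 & 0.05535 & 0.04955\\
50 & 0.1298 & 0.03100 & 0.05259 & 0.04805\\
100 & 0.1164 & 0.03162 & -- & 0.04611
\end{tabular}
\end{center}
\caption{\label{tab:coeff}\it The coefficients of Eq.~(\ref{kl}) for
$\theta=2R$.}
\end{table}

The resulting ratio is shown in Table~\ref{tab:xi}. The values of $\xi$ are
inputs, to be taken from untagged data. They are chosen to span gluon fractions
from about $0.5$ to $1$.

\begin{table}[h!]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c||c|c}
\multicolumn{2}{c||}{$Q\theta=100$ GeV} &
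\multicolumn{2}{c}{$Q\theta=200$ GeV}\\
$\xi$ & $\rho$ & $\xi$ & $\rho$\\
\hline\hline
0.09 & $0.0116^{+10.8\%}_{-9.6\%}$ & 0.08 & $0.0124^{+8.2\%}_{-7.1\%}$\\
0.11 & $0.0150^{+7.8\%}_{-7.4\%}$ & 0.09 & $0.0144^{+6.7\%}_{-6.0\%}$\\
0.13 & $0.0173^{+6.4\%}_{-6.3\%}$ & 0.11 & $0.0175^{+5.2\%}_{-4.9\%}$
\end{tabular}
\end{center}
\caption{\label{tab:xi}\it The NLO ratio from Eq.~(\ref{main}) for
$\theta=2R$, with its scale uncertainty.}
\end{table}

Raising $\mu$ increases $\kappa$ and decreases $\lambda$, and both changes
increase $\rho$. Varying the two scales independently therefore gives the same
envelope as varying them together. The quoted errors thus need no assumption
about correlations, like those of the most conservative prescription in
Ref.~\cite{BW}. After symmetrisation they are $5\%-10\%$, compared with
$30\%-38\%$ for the inclusive ratio in that prescription.

\subsection{The ratio at a given gluon fraction}

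One may instead supply the fraction $f=\int dv\,h_g/\sum_i\int dv\,h_i$,
defined at $\mu_0$, from an NLO calculation of $t\bar{t}j$. Terms with $\ln v$
are again of NNLO, so
\begin{equation}
\rho=\frac{fD_g^{bb}+(1-f)D_q^{bb}}{fD_g^{jj}+(1-f)D_q^{jj}}
=\frac{f}{20+27f}\,\big[1+a\,r(f)\big].
\end{equation}
For $L=\ln16$ and $\ell=\ln4$,
\begin{equation}
r(f)=-16.90+1.29\,\frac{1-f}{f}-\frac{32.96f+243.76(1-f)}{20+27f}\,.
\end{equation}
Table~\ref{tab:f} gives the values, with the scale of $a$ varied as before. The
error on $f$ must be added separately. At leading order it propagates as
$\delta\rho/\rho=20\,\delta f/[f(20+27f)]$, which is $0.73\,\delta f$ at
$f=0.7$.

\begin{table}[h!]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$f$ & $\rho_{\rm LO}$ & $\rho_{\rm NLO}$ ($Q\theta=100$ GeV)
& $\rho_{\rm NLO}$ ($Q\theta=200$ GeV)\\
\hline\hline
0.5 & 0.0149 & $0.0115^{+3.5\%}_{-4.6\%}$ & $0.0119^{+2.6\%}_{-3.4\%}$\\
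0.7 & 0.0180 & $0.0140^{+3.3\%}_{-4.3\%}$ & $0.0145^{+2.5\%}_{-3.2\%}$\\
1.0 & 0.0213 & $0.0169^{+3.0\%}_{-3.9\%}$ & $0.0174^{+2.3\%}_{-2.9\%}$
\end{tabular}
\end{center}
\caption{\label{tab:f}\it The ratio at fixed gluon fraction for $\theta=2R$.}
\end{table}

The NLO correction is about $-20\%$. About half of it comes from the logarithm
of $\theta/R$, which describes momentum radiated out of the two $b$-jets.

Scale variation only estimates the missing orders, so we consider two other
indicators. Computing $\xi$ from $f$ and inserting it into Eq.~(\ref{main})
changes $\rho$ by $2\%-4\%$. The square of the NLO correction is $3\%-5\%$.
Both lie within the bands of Table~\ref{tab:xi}, but they suggest that those of
Table~\ref{tab:f} may be slightly optimistic.

\subsection{Power corrections}

The tables are parton-level results at leading power. Four kinds of correction
are not included.

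\emph{Bottom mass.} At leading order the quasi-collinear splitting function
(see Ref.~\cite{Barata}) multiplies $E_{bb}$ by
\begin{equation}
M=10\int_0^1dx\,w\,u\,(1-2wu)
=1-20\delta^2\Big(\ln\frac{1}{\delta}-2\Big)-30\pi\delta^3+\dots\,,
\end{equation}
where $u=w^2/(w^2+\delta^2)$ and $\delta=m_b/(Q\theta)$. For $m_b=4.75$ GeV the
shift is about $-6\%$ at $Q\theta=100$ GeV and $-2\%$ at $200$ GeV.

\emph{Hadronisation.} The linear power correction used in Ref.~\cite{LMW} adds
$\bar{\Omega}_i/(Q\theta)$ to $D_i^{jj}$, with $\bar{\Omega}_q=0.305$ GeV and
$\bar{\Omega}_g\simeq\bar{\Omega}_qC_A/C_F$. This amounts to about $6\%$ and
$3\%$ at our two scales. We have not evaluated the corresponding effect on
$E_{bb}$.

\emph{Finite $R/\theta$.} These terms are absent at leading order for
$\theta>R$, so they affect only the NLO coefficients. We have not computed
them.

\emph{Finite $\theta$.} Terms of order $\theta^2/R_0^2$ and $\theta^2$ depend
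on the process. Their leading part can be obtained from tree-level matrix
elements. We have not computed them either, and at $\theta=0.4$ they may be as
large as the scale uncertainty.

The first three corrections are universal and belong to the kernels in
Eq.~(\ref{fact}). The two conditions (\ref{point}) can still be solved for
$\kappa$ and $\lambda$, because the determinant
$D_g^{jj}J_q-D_q^{jj}J_g=\frac{27}{5}a+\dots$ does not vanish. The linear form
of Eq.~(\ref{main}) therefore persists, with a further remainder of relative
order $\alpha_s$ times the mass and hadronisation corrections.

Nothing in the derivation is specific to top quarks. The two coefficients can
thus be measured in two samples with different gluon fractions, such as dijets
and $Z+$jet, and then applied to $t\bar{t}$ events. The use of two such samples
is familiar from quark and gluon jet studies \cite{topics}.

\section{Comparison with Independent Results}
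\label{sec:checks}

We first test the denominator. In $e^+e^-$ annihilation the $N=3$ moments of
the hard function are $\frac{1}{2}+\frac{131}{16}C_Fa$ for quarks and
$-\frac{71}{48}C_Fa$ for gluons \cite{DMZ}. Combining them with
Eq.~(\ref{Djj}) gives
\begin{equation}
2a+a^2\Big(-\frac{173}{15}L+\frac{16}{9}\zeta_3-\frac{424}{27}\zeta_2
+\frac{638941}{6075}\Big).
\end{equation}
This is the known collinear limit of the NLO energy correlator, Eq.~(28) of
Ref.~\cite{DMZ}. Likewise, $D_g^{jj}/2$ reproduces the logarithm and the
$\zeta_2$ and $\zeta_3$ terms of their Eq.~(30) for $H\to gg$.

The numerator admits two direct tests that do not use track functions. The
first concerns the $n_f$ term in $D_g^{bb}$, which arises only from the
self-energy of the splitting gluon. It multiplies the squared amplitude by
\begin{equation}
1+\frac{8}{3}n_fT_F\,a\Big(\ln\frac{m^2}{\mu^2}-\frac{5}{3}\Big)\,,\qquad
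m^2=w\,p^2\theta^2\,.
\end{equation}
Averaging with Eq.~(\ref{avg}) gives the coefficient
$n_fT_F(\frac{8}{3}L-\frac{136}{15})$. The constant is the one in
Eq.~(\ref{c}), and the logarithm is the $n_f$ part of
$(\gamma_{gg}-\beta_0)L$.

The second test is a complete calculation of $D_q^{bb}$ from the
triple-collinear function $\hat{P}$ for $q\to qb\bar{b}$ \cite{CG}. Let the
pair have momentum fraction $y=1-\bar{y}$ and transverse momentum $q_T$
relative to the parent. Its squared mass is $m^2=wy^2p^2\theta^2$, and that of
all three partons is $s=(q_T^2+\bar{y}m^2)/(y\bar{y})$. After the azimuthal
average,
\begin{equation}
\frac{\hat{P}}{s^2}=\frac{C_FT_F}{m^2}\bigg\{\frac{1}{s}
\Big(1-\frac{2w}{1-\epsilon}\Big)\Big(\frac{1+\bar{y}^2}{y}-\epsilon y\Big)
-\frac{m^2}{2s^2}B\bigg\}\,,
\end{equation}
where, at $\epsilon=0$,
\begin{equation}
B=1+\frac{(1-4w)(1+\bar{y})^2-8w\bar{y}}{y^2}\,.
\end{equation}
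The four-dimensional measure is $4a^2\,dx\,dy\,dm^2\,dq_T^2/(y\bar{y})$, and the
weight is $2y^2w$. The $q_T$ integral of $1/s$ gives
$1/\epsilon-\ln(\bar{y}m^2/\mu^2)$, and that of $m^2/s^2$ gives $y$. The
$\overline{\rm MS}$ counterterm removes the pole together with the
$\epsilon$-dependence of the $g\to b\bar{b}$ splitting. What remains is
\begin{align}
\frac{D_q^{bb}}{a^2C_FT_F}&=-8\int_0^1dx\,dy\,y^2w\bigg\{(1-2w)
\Big[\frac{1+\bar{y}^2}{y}\big(L+\ln w+\ln y^2\bar{y}\big)+y\Big]
+\frac{y}{2}B\bigg\}\nonumber\\
&=8\Big(-\frac{7}{120}L+\frac{91}{900}+\frac{213}{1440}-\frac{1}{40}
-\frac{1}{72}\Big)=\frac{1513}{900}-\frac{7}{15}L\,.
\end{align}
The five terms in the second line follow the order of the integrand. The result
agrees with Eq.~(\ref{Dqbb}). The $C_A$ and $C_F$ parts of the constant $c$
rest on the published two-loop kernel \cite{Li}, which we have not recomputed.

\section{Conclusions}
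\label{sec:conclusions}

We have found a form of the $t\bar{t}b\bar{b}/t\bar{t}jj$ ratio in which the
uncertainty of the hard process cancels. For nearby jets weighted by their
transverse momenta, the NLO ratio is $\rho=\kappa(1-\lambda/\xi)$. The
coefficients $\kappa$ and $\lambda$ are universal and known in closed form, and
$\xi$ is measured without $b$-tagging. The scale uncertainty is $5\%-10\%$,
three or more times smaller than that of the inclusive ratio in Ref.~\cite{BW}
under the corresponding prescription.

The gain comes from a change of observable and from one measured input. We have
not reduced the error on the ratio with the inclusive cuts of Ref.~\cite{BW},
and our central values should not be compared with theirs. The two are related
by the identity
\begin{equation}
\frac{\sigma_{t\bar{t}b\bar{b}}}{\sigma_{t\bar{t}jj}}=\rho\;
\frac{E_{jj}/\sigma_{t\bar{t}jj}}{E_{bb}/\sigma_{t\bar{t}b\bar{b}}}\,.
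\end{equation}
The numerator of the last factor can be measured without tagging the extra
jets. Its denominator is a normalised distribution within $t\bar{t}b\bar{b}$
production. Such shapes can be much more stable than rates: for
$t\bar{t}b\bar{b}j$, Ref.~\cite{Buccioni} typically finds scale uncertainties
below $10\%$. Whether this holds for the shape needed here requires a numerical
study.

A comparison with data will also require top quark decays and the power
corrections of Section~\ref{sec:ratio}. At NNLO, final states with four bottom
quarks appear and an infrared-safe jet flavour definition is needed. The
process dependence then returns through Eq.~(\ref{rem}), as the mean logarithm
of the parent momentum.

\end{document}
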